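# Uniform Stability of Self-Dual Vortices in the Fractional Quantum Hall System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogomol'nyi equation with topological term is extended to fields of the Zhang–Hansson–Kivelson model that are not self-dual. Let $\varepsilon$ be the energy above the Bogomol'nyi bound. If $\varepsilon$ is less than a quarter of the energy of one vortex, a canonical correction of the order parameter obeys an exact vortex equation, with positive integer charges and a nonnegative remainder of integral at most $2\varepsilon$. The field then lies within $L^2$ distance $2\sqrt\varepsilon$ of a self-dual solution. For arbitrary $\varepsilon$ the distance is at most $C\sqrt\varepsilon$, with $C$ an absolute constant. None of these bounds depends on the number of vortices, and we show that this uniformity fails without the Chern–Simons Gauss law. During the evolution the corrected vortices are neither generated nor annihilated, and for small $\varepsilon$ the corrected field changes at a rate of order $\varepsilon$.

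## I. INTRODUCTION

The fractional quantum Hall (FQH) effect [1] is explained by an incompressible liquid whose excitations carry fractional charge [2]. In the effective theory of Zhang, Hansson and Kivelson (ZHK) [3], the liquid is a condensate coupled to a Chern–Simons field, and the quasiholes are its vortices. At a special strength of the contact interaction the energy has a Bogomol'nyi bound [4]. The fields attaining it solve the vortex equations classified by Taubes [5]. Zhang, Duan, Liu and Zhao [6] studied these fields by the $\phi$-mapping method. They wrote the self-dual equation with its $\delta$-function term, expressed the charges through Hopf indices and Brouwer degrees, and listed the possible branch processes of the zeros.

An exactly self-dual field is static, so any evolution involves fields above the bound. The strongest results we know for such fields come from the abelian Higgs model, whose energy reduces to the ZHK energy under the Gauss law. Halavati [7] proved that a field of degree $N$ with sufficiently small excess energy $\varepsilon$ lies at squared $L^2$ distance at most $C_N\varepsilon$ from a self-dual solution. J. Zhao extended this to Sobolev norms [8] and deduced orbital stability in Manton's Chern–Simons–Schrödinger model [9]. Li and Orriols [10] use a covariant form of the estimate at fixed degree. Slow vortex motion in Manton's model was justified earlier by Demoulini and Stuart [11]. In the stability theorems of Refs. [7, 8], both the constant and the allowed excess depend on $N$ in an unspecified way. They therefore do not cover a Hall sample in which the number of quasiholes and the excess energy grow with the area.

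The aim of this paper is to remove both restrictions for the ZHK model. In Sec. II we derive an exact equation with topological term away from self-duality. From it we obtain a stability bound valid for every vortex number and every energy, with one constant. In Sec. III we apply the equation to the evolution of the vortices. Sec. IV contains the conclusion.

## II. NEARLY SELF-DUAL VORTICES IN THE FQH SYSTEM

At the self-dual coupling, the ZHK energy density is $[|D\phi|^2+(\rho-n)^2/\kappa]/2m$, with $\rho=|\phi|^2$. The total magnetic field is $B=B^{ext}-\rho/\kappa$, and $n=\kappa B^{ext}$ [4, 6]. We measure density in units of $n$, length in units of $(B^{ext})^{-1/2}$ and energy in units of $n/2m$. With a suitable orientation,

$$
E=\int\left(|D\phi|^2+(1-\rho)^2\right)d^2x,\qquad B=\partial_1A_2-\partial_2A_1=1-\rho, \tag{1}
$$

where $D=\nabla-iA$. A *configuration* is a smooth pair $(\phi,A)$ on $\mathbb R^2$ with $\phi$ bounded, $B=1-\rho$ and $E<\infty$.

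We write $\|\cdot\|_p$ for the $L^p$ norm and omit the index when $p=2$. The letters $C,c$ denote positive absolute constants. Integrations by parts on the plane use cutoffs $\zeta_R(x)=\zeta(x/R)$ increasing to 1. Recall that $\int f\nabla\zeta_R\to0$ if $f\in L^2$, and that $\int f\Delta\zeta_R\to0$ if $f$ tends to zero or is integrable at infinity.

Put $D_\pm=D_1\pm iD_2$, define $\partial_\pm$ and $A_\pm$ likewise, and let $\psi=D_+\phi$. Then $D_+^*=-D_-$ and

$$
D_\mp D_\pm=D^2\pm B,\qquad \|D_\pm f\|^2=\|Df\|^2\mp\int B|f|^2 . \tag{2}
$$

The Bogomol'nyi identity $|D\phi|^2+B^2=|\psi|^2+B+\operatorname{curl}\operatorname{Im}(\bar\phi D\phi)$ gives

$$
E=2\pi N+\varepsilon,\qquad \varepsilon=\|\psi\|^2,\qquad 2\pi N=\lim_{R\to\infty}\int\zeta_RB. \tag{3}
$$

Here $N$ is the vortex number. Wherever a field $f$ does not vanish, writing it locally as an exponential shows that

$$
\Delta\ln|f|+B=\operatorname{Re}\,\partial_-(D_+f/f). \tag{4}
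$$

We use Taubes's theorem [5] in the following form. Given finitely many points $x_k$ and positive integers $n_k$, there is a configuration $(\phi_*,A_*)$ with $\varepsilon=0$ whose zeros are the $x_k$, with multiplicities $n_k$. It is unique up to gauge. Its density satisfies $\rho_*\le1$, $\rho_*\to1$ at infinity, and

$$
\Delta\ln|\phi_*|+1-\rho_*=2\pi\sum_kn_k\delta^2(x-x_k),\qquad \int(1-\rho_*)=2\pi\sum_kn_k. \tag{5}
$$

Up to normalization, this is the equation with topological term of Ref. [6].

We also need a bound on the compression of the liquid. Take $f=\phi$ in Eq. (4), multiply by $(\rho-1)_+=\max(\rho-1,0)$ and integrate. This gives

$$
\int_{\rho>1}\left[\frac{|\nabla\rho|^2}{2\rho}+(\rho-1)^2\right]\le\int_{\rho>1}\frac{|\psi||\nabla\rho|}{\sqrt\rho}.
$$

For any $\phi_*$ with $|\phi_*|\le1$ we also have $|\rho-\rho_*|\le2\big||\phi|-|\phi_*|\big|+(\rho-1)_+$. Hence

$$
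\|(\rho-1)_+\|^2\le\frac\varepsilon2,\qquad \|B-B_*\|\le2\big\||\phi|-|\phi_*|\big\|+\sqrt{\varepsilon/2}. \tag{6}
$$

**The corrected order parameter.** We look for a field $\eta$, of the same charge as $\phi$, such that

$$
\Phi=\phi+D_-\eta\qquad\text{satisfies}\qquad D_+\Phi=2|\Phi|^2\eta. \tag{7}
$$

Taking the correction in the range of $D_+^*$ is Hörmander's device [12]. The nonlinear right side is chosen to match the Gauss law. We write

$$
\chi=\phi-\Phi=-D_-\eta,\qquad \alpha=2\bar\Phi\eta,
$$

so that $D_+\Phi=\alpha\Phi$. By Eq. (2), Eq. (7) is equivalent to

$$
-D^2\eta+\eta+(2|\Phi|^2-\rho)\eta=\psi. \tag{8}
$$

Let $G>0$ be the Green function of $-\Delta+2$, and assume that

$$
\gamma:=\sup_x\,(G*|\psi|)(x)<\tfrac14. \tag{9}
$$

Since $\|G\|^2=1/8\pi$, we have $\gamma\le\sqrt{\varepsilon/8\pi}$. Thus (9) holds whenever $\varepsilon<\pi/2$. We solve Eq. (8) in three steps.

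*Step 1 (a truncated equation).* Let $\mu=4\max(1,\sup\rho)$ and $W=\min(2|\Phi|^2,\mu)$. On a disc, with $\eta=0$ on the boundary, consider

$$
-D^2\eta+\eta=s\,[\psi+(\rho-W)\eta],\qquad 0\le s\le1. \tag{10}
$$

The identity

$$
2|\Phi|^2-\rho=|\phi-2\chi|^2-2|\chi|^2, \tag{11}
$$

together with $\mu\ge\rho$, gives $W-\rho\ge-2|\chi|^2\ge-4|D\eta|^2$. Therefore

$$
\tfrac12\Delta|\eta|^2\ge(1-4|\eta|^2)|D\eta|^2+|\eta|^2-|\eta||\psi|. \tag{12}
$$

The gradient term has a favorable sign when $\eta$ is small, as is familiar for elliptic systems of quadratic growth [13]. Indeed, if $M=\max|\eta|\le1/2$, then $(-\Delta+2)|\eta|^2\le2M|\psi|$. The maximum principle gives $M\le2\gamma<1/2$.

Since $W$ is bounded, such solutions also obey a $C^1$ bound independent of $s$. Inverting $-D^2+1$ writes Eq. (10) as $\eta=sT(\eta)$, with $T$ continuous and compact on $C^1$. Intersect the set $\{\max|\eta|<1/2\}$ with a large ball of $C^1$. No solution lies on the boundary of this open set, so the Leray–Schauder degree is 1 for all $s$. A solution therefore exists at $s=1$.

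Integrating (12) gives $\|\eta\|\le\sqrt\varepsilon$. Pairing the equation $-D_+D_-\eta+W\eta=\psi$ with $\eta$ then gives $\|\chi\|^2+\int W|\eta|^2\le\varepsilon$. Now let the disc exhaust the plane. Interior elliptic estimates give a subsequence converging in $C^1_{loc}$ to a solution with the same bounds.

*Step 2 (removal of the truncation).* On the open set where $2|\Phi|^2>\mu$ we have $D_+\Phi=\mu\eta$, and so $D^2\Phi=\mu(\Phi-\phi)-B\Phi$. There $|\phi|\le|\Phi|/\sqrt2$, and always $B\le1$. Since $\mu\ge4$,

$$
\tfrac12\Delta|\Phi|^2\ge\left(\mu-\mu/\sqrt2-1\right)|\Phi|^2\ge0.
$$

Thus $(|\Phi|^2-\mu/2)_+$ is subharmonic on the plane. It is bounded by the integrable function $2|\chi|^2$, so it vanishes by the mean value inequality. Hence $\Phi$ is bounded and $\eta$ solves Eq. (8). By elliptic regularity $\eta$ is smooth, and

$$
|\eta|\le2\gamma,\qquad \|\eta\|^2\le\varepsilon,\qquad \|\chi\|^2+\tfrac12\|\alpha\|^2\le\varepsilon. \tag{13}
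$$

*Step 3 (uniqueness).* Let $\eta_1$ be this solution. Let $\eta_2$ be another one with $|\eta_2|\le1/2$ and $\eta_2,D_-\eta_2\in L^2$. Put $\xi=\eta_1-\eta_2$ and $V=|\Phi_1|^2+|\Phi_2|^2$. Then

$$
-D_+D_-\xi+V\xi=-(|\Phi_1|^2-|\Phi_2|^2)(\eta_1+\eta_2).
$$

The right side has modulus at most $\sqrt{2V}\,|D_-\xi|$. Pairing with $\xi$ shows that $I=\|D_-\xi\|^2+\int V|\xi|^2$ satisfies $I\le I/\sqrt2$. So $I=0$ and $\Phi_1=\Phi_2$. We show next that $\Phi_1$ has finitely many zeros, which gives $\xi=0$ as well.

**The exact equation.** Locally, choose a smooth $f$ with $\partial_+f=iA_++\alpha$. Then $e^{-f}\Phi$ is holomorphic. On each unit disc there is a gauge with $|A|\le\sup|B|$, in which $\Phi$ and $\partial_+\Phi$ are bounded independently of the disc. So $|\Phi|$ is uniformly continuous. Since $1-|\Phi|\in L^2$, it follows that $|\Phi|\to1$ at infinity.

Consequently $\Phi$ has finitely many zeros $x_k$, each with a positive winding number $n_k$. In the language of Ref. [6], the Hopf indices are the $n_k$ and all Brouwer degrees are $+1$.

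The product rule gives

$$
\operatorname{Re}\partial_-\alpha=2\operatorname{Re}\left(\overline{D_+\Phi}\,\eta+\bar\Phi D_-\eta\right)=|\alpha|^2-2\operatorname{Re}(\bar\Phi\chi).
$$

The Gauss law reads $B=1-|\Phi|^2-2\operatorname{Re}(\bar\Phi\chi)-|\chi|^2$. When both are inserted in Eq. (4), the terms linear in $\chi$ cancel. Including the zeros, we obtain

$$
\boxed{\;\Delta\ln|\Phi|+1-|\Phi|^2=2\pi\sum_kn_k\delta^2(x-x_k)+q,\qquad q=|\chi|^2+|\alpha|^2.\;} \tag{14}
$$

By (13), $\int q\le2\varepsilon-\|\chi\|^2$. For $\varepsilon=0$ we have $\Phi=\phi$, and Eq. (14) reduces to Eq. (5).

Take the Taubes solution with the same zeros as $\Phi$, and put $u=\ln|\phi_*|-\ln|\Phi|$. This function is smooth, tends to zero at infinity and satisfies

$$
-\Delta u+|\Phi|^2(e^{2u}-1)=q\ge0. \tag{15}
$$

The maximum principle gives $u\ge0$. Integrating against $\zeta_R$, we find

$$
|\Phi|^2\le\rho_*\le1,\qquad \int(\rho_*-|\Phi|^2)=\int q. \tag{16}
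$$

We fix the gauge of the Taubes solution by

$$
\phi_*=e^u\Phi,\qquad (A_*-A)_+=-i(\alpha+\partial_+u),
$$

where the subscript on the vector denotes its complex component. Indeed $D_{*+}\phi_*=0$, and Eqs. (4) and (5) give $B_*=1-\rho_*$. Moreover $B-B_*=\operatorname{Re}\partial_-\alpha+\Delta u$, whose integral against $\zeta_R$ tends to zero. Thus $\sum n_k=N$.

By (16), $\|\phi_*-\Phi\|^2\le\int q$. Therefore

$$
\|\phi-\phi_*\|\le\|\chi\|+\sqrt{2\varepsilon-\|\chi\|^2}\le2\sqrt\varepsilon. \tag{17}
$$

When $\varepsilon<\pi/2$ we can also compare derivatives. From $D_+\chi=\psi-2|\Phi|^2\eta$ we get $\|D_+\chi\|\le3\sqrt\varepsilon$. Eq. (2) and the diamagnetic and Sobolev inequalities then give

$$
\|D\chi\|^2\le10\varepsilon,\qquad \|\chi\|_4^2\le C\varepsilon. \tag{18}
$$

Since $|\alpha|\le1$, each of the functions $f=q$, $\rho_*-|\Phi|^2$ and $\Delta u$ obeys $\|f\|_1+\|f\|^2\le C\varepsilon$. Near infinity $u\le\rho_*-|\Phi|^2$, so $u\in H^2$. The Hardy–Littlewood–Sobolev inequality gives $\|\nabla u\|_4\le C\|\Delta u\|_{4/3}\le C\varepsilon^{3/4}$. Testing Eq. (15) with $1-e^{-2u}$, and using $|\Phi|^2\le e^{-2u}$, gives $\|\Phi\nabla u\|^2\le\varepsilon$. Hence

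$$
\|\phi_*\nabla u\|^2\le\varepsilon+\big\|\rho_*-|\Phi|^2\big\|\,\|\nabla u\|_4^2\le C\varepsilon,
$$

and so $\|(A_*-A)\phi_*\|^2\le C\varepsilon$. Now $D_+(\phi-\phi_*)=\psi-i(A_*-A)_+\phi_*$. Eqs. (2) and (17) give $\|D(\phi-\phi_*)\|^2\le C\varepsilon$, and therefore $\|D\phi-D_*\phi_*\|^2\le C\varepsilon$.

For the potential itself, we test Eq. (15) with $u$ and get $\|\nabla u\|^2+2\|\Phi u\|^2\le\int qu$. By (5) and (16), $\|1-|\Phi|^2\|^2\le C(N+1)$. Together with $\|u\|_4^2\le C\|u\|\|\nabla u\|$, this gives

$$
\|u\|^2\le\|\Phi u\|^2+C\sqrt{N+1}\,\|u\|\|\nabla u\|.
$$

Thus $\|\nabla u\|^2+\|u\|^2/(N+1)\le C\int qu$. The Cauchy–Schwarz inequality in Fourier space now yields

$$
\|\nabla u\|^2\le C\int\frac{|\hat q(k)|^2\,d^2k}{k^2+(N+1)^{-1}}\le C\left[\|q\|_1^2\ln(N+2)+\|q\|^2\right].
$$

Collecting these estimates and using (6), we have proved the following.

**Theorem 1.** *Let a configuration satisfy (9), as it does whenever $\varepsilon<\pi/2$. Then its corrected field $\Phi$ obeys Eq. (14), with positive integers $n_k$ of sum $N$ and with $\int q\le2\varepsilon$. The self-dual solution with the same zeros satisfies, in a suitable gauge,*

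$$
\|\phi-\phi_*\|^2\le4\varepsilon,\qquad \|B-B_*\|^2\le23\varepsilon.
$$

*If $\varepsilon<\pi/2$, then also*

$$
\|D\phi-D_*\phi_*\|^2\le C\varepsilon,\qquad \|A-A_*\|^2\le C\varepsilon\,[1+\varepsilon\ln(N+2)]. \tag{19}
$$

**Arbitrary energy.** Condition (9) is local. It allows a large total excess, provided the excess is spread thinly. We enforce it by inserting auxiliary vortices where the excess is concentrated, and we remove them afterwards. The insertion is a complex gauge transformation, of the kind used to superpose exact vortices [5, 14].

Let $P(z)=\prod_j(z-p_j)^{k_j}$ have degree $K\ge1$, where $z=x^1+ix^2$. We seek $v=Pe^h$, with $h$ smooth and real, such that

$$
-\Delta h=\rho(1-|v|^2),\qquad |v|\le1. \tag{20}
$$

Since $\int\rho=\infty$, there is a smooth compactly supported $b$ with $0\le b\le\rho/2$ and $\int b=2\pi K$. Let $h_0$ be its logarithmic potential, $-\Delta h_0=b$. Then $|P|e^{h_0}$ has a positive limit at infinity. We fix the additive constant in $h_0$ so that $|P|^2e^{2h_0}\le1/2$ everywhere.

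On a large disc, minimize the convex functional $\int[|\nabla h|^2+\rho(|P|^2e^{2h}-2h)]$ with boundary value $h_0$. The minimizer solves the differential equation in (20). The function $h-h_0$ is superharmonic where it is negative, and $\ln|v|$ is subharmonic where it is positive. Hence $h_0\le h\le-\ln|P|$. These bounds and interior estimates give a solution of (20) on the plane, with $\ln|v|$ bounded near infinity.

Test the equation $\Delta\ln|v|=2\pi\sum k_j\delta^2(x-p_j)-\rho(1-|v|^2)$ with $\zeta_R$. This first shows that $\rho(1-|v|^2)$ is integrable. The set $\{\rho<1/2\}$ has finite area, so $\ln|v|$ is integrable near infinity. The same test then gives

$$
\int\rho(1-|v|^2)=2\pi K. \tag{21}
$$

Near infinity both $\ln|v|$ and its Laplacian are square integrable, so $\nabla|v|\in L^2$.

Define $\tilde\phi=v\phi$ and $\tilde A_+=A_+-i\partial_+h$. Then

$$
\tilde B=1-|\tilde\phi|^2,\qquad \tilde D_+\tilde\phi=v\psi,\qquad |\tilde D\tilde\phi|\le|D\phi|+\sqrt2\,|\phi|\,\big|\nabla|v|\big|.
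$$

So $(\tilde\phi,\tilde A)$ is a configuration with vortex number $N+K$ and excess at most $\varepsilon$.

It remains to choose $P$. Tile the plane by unit squares $Q_j$ with centers $p_j$, and let $\Omega_j$ be the disc of radius 2 about $p_j$. The function $G$ is square integrable and decays exponentially. Hence there is an absolute $\sigma>0$ such that (9) holds for $\tilde\phi$ whenever $\int_{Q_j}|v\psi|^2\le\sigma$ for all $j$.

Call $Q_j$ bad if $\int_{Q_j}|\psi|^2>\sigma$. There are at most $\varepsilon/\sigma$ bad squares. If there are none, we take $v=1$ and $K=0$. Put

$$
e_j=\int_{\Omega_j}\left[|\psi|^2+(\rho-1)_+^2\right].
$$

By (6), $\sum e_j\le C\varepsilon$. Let $g_j$ solve $-\Delta g_j=\rho$ in $\Omega_j$ with zero boundary value. Then $g_j\le C\|\rho\|_{L^2(\Omega_j)}\le C(1+e_j)$. The function

$$
\ln|v|-k_j\ln(|x-p_j|/2)-g_j
$$

is subharmonic in $\Omega_j$ and nonpositive on its boundary. Therefore $|v|\le2^{-k_j}\exp[C(1+e_j)]$ on $Q_j$.

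Take $k_j=\lceil C_1(1+e_j)\rceil$ on the bad squares, with $C_1$ a large absolute constant, and $k_j=0$ elsewhere. Then $\int_{Q_j}|v\psi|^2\le\sigma$ on every square, and $K\le C\varepsilon$.

Theorem 1 now gives a self-dual field $\phi_1$ with $N+K$ zeros and $\|\tilde\phi-\phi_1\|\le2\sqrt\varepsilon$. Delete $K$ of these zeros, or all of them if $N<0$. Let $\phi_*$ be the Taubes solution with the remaining zeros. The maximum principle applied to Eq. (5) gives $|\phi_*|\ge|\phi_1|$, so

$$
\big\||\phi_*|-|\phi_1|\big\|^2\le\int(\rho_*-|\phi_1|^2)\le2\pi K.
$$

In the same way, Eq. (21) gives $\big\||\phi|-|\tilde\phi|\big\|^2\le2\pi K$. The triangle inequality and (6) give our main result.

**Theorem 2.** *There is an absolute constant $C$ with the following property. For every configuration, of any vortex number $N$ and any energy $E$, there is a self-dual solution with $\max(N,0)$ vortices such that*

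$$
\boxed{\;\big\||\phi|-|\phi_*|\big\|^2+\|B-B_*\|^2\le C\,(E-2\pi N).\;} \tag{22}
$$

The first term is the infimum of $\|\phi-\phi_*\|^2$ over gauge transformations of $\phi_*$. So the left side is the distance used in Ref. [7].

The linear dependence on $\varepsilon$ is optimal for both small and large $\varepsilon$. To see this, take $A=sa$ and $\phi=(1-s\operatorname{curl}a)^{1/2}$, where $a$ has compact support and nonzero curl, and $s$ is small. Then $N=0$ and both sides of (22) are of order $s^2$. Both sides are additive over disjoint translates of this disturbance.

**The role of the Gauss law.** In the abelian Higgs model $B$ is independent of $\rho$, and the excess energy is

$$
\varepsilon_H=\|\psi\|^2+\tfrac12\|B-1+\rho\|^2.
$$

We show that no bound uniform in $N$ holds there, even for small $\varepsilon_H$.

Let $\phi_n$ be the radial Taubes solution with an $n$-fold zero, and let $\rho_n$ be its density. Put $r=|x|$ and $R=\sqrt{2n}$. The maximum principle applied to Eq. (5) gives, for $r\le R$,

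$$
|\phi_n|\le(r/R)^ne^{(R^2-r^2)/4}\le e^{-(R-r)^2/2}.
$$

The total flux is $\pi R^2$, so $\int_{r>R}(1-\rho_n)=\int_{r<R}\rho_n\le CR$. The function $y=-\ln\rho_n$ obeys $\Delta y=2(1-e^{-y})$ and tends to zero, so it decreases with $r$. Hence $y\le1$ for $r\ge R+C$. In that region $\Delta y\ge y$, and comparison with a multiple of $e^{-r}$ gives $1-\rho_n\le y\le Ce^{R-r}$.

Fix a smooth real function $w$ equal to $\ln|x|$ for $|x|\ge1/2$. Define

$$
\phi=\frac Rz\,e^{w(x/R)}\phi_n,\qquad A_+=A_{n+}-i\partial_+[w(x/R)].
$$

This smooth pair has $\psi=0$, degree $N=n-1$ and $B=B_n-\Delta[w(x/R)]$. Its density equals $\rho_n$ for $r\ge R/2$. For $r<R/2$ both densities are exponentially small in $n$. Thus $\varepsilon_H\le C/N$, while $\int(1-\rho)=2\pi(N+1)+o(1)$.

Let $\phi_*$ be any self-dual solution with $N$ zeros, and put $d=\big\||\phi|-|\phi_*|\big\|$. Inside the radius $R+2\ln R$, use

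$$
\rho_*-\rho=(|\phi_*|-|\phi|)^2+2|\phi|(|\phi_*|-|\phi|).
$$

Outside it, use $\rho_*-\rho\le1-\rho_n$. We get

$$
2\pi+o(1)=\int(\rho_*-\rho)\le d^2+Cd\sqrt{R\ln R}+o(1).
$$

So $d^2/\varepsilon_H\ge c\sqrt N/\ln N$ for large $N$, although $\varepsilon_H\to0$. The uniformity in Theorems 1 and 2 therefore depends on the Chern–Simons constraint.

## III. THE EVOLUTION OF THE NEARLY SELF-DUAL VORTICES

We now let the field evolve. After absorbing a multiple of $1-\rho$ into the scalar potential and gauging that potential away, the ZHK equations take the form

$$
\dot\phi=iD_-\psi,\qquad \dot A_+=2\bar\phi\psi,\qquad B=1-\rho. \tag{23}
$$

We call a smooth solution *regular* if it is a configuration at each time, and if $\phi(t)-\phi(0)$ and $A(t)-A(0)$ are $C^1$ functions of $t$ with values in $H^1$. For charged fields, $H^1$ is defined with the covariant derivative at $t=0$.

For a regular solution, $N$ is conserved because $A(t)-A(0)\in L^2$. Also $\psi\in H^1$ by Eqs. (2) and (23), and

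$$
\dot\varepsilon=2\operatorname{Re}\left(-i\|D_-\psi\|^2-2i\|\phi\psi\|^2\right)=0.
$$

Hence (22) holds at all times with the same right side.

**Branch processes.** Suppose that $\varepsilon<\pi/2$, and let $t_l\to t$. Since $|\eta|\le1/2$ and $|\Phi|\le1$, Eq. (8) bounds $\eta(t_l)$ in $W^{2,p}_{loc}$ for every finite $p$. Each subsequential limit solves Eq. (8) at time $t$ and belongs to the uniqueness class of Step 3. Therefore $\Phi(t_l)\to\Phi(t)$ locally uniformly.

Draw a small circle around each zero of $\Phi(t)$. For large $l$, the winding numbers of $\Phi(t_l)$ on these circles are the $n_k$. All its zeros have positive charge and the total is $N$, so there are no zeros outside the circles. The unordered set of $N$ zeros, counted with multiplicity, thus moves continuously.

The limit points of Ref. [6], at which opposite charges are generated or annihilated, are therefore excluded for $\Phi$. Only encounters, splitting and merging of positive charges remain possible.

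**The rate of change.** Let $X$ be the space of fields $f$ with $f,D^2f\in L^2$. By Eq. (2) and the Kato and Sobolev inequalities, its elements are bounded and have $Df\in L^4$. For a regular solution $X$ does not depend on $t$, and Eq. (8) defines a $C^1$ map of $(\eta,t)$ into $L^2$, with $\eta\in X$. Its real derivative in $\eta$ is

$$
L\theta=-D_+D_-\theta+2|\Phi|^2\theta+4\operatorname{Re}(\bar\Phi D_-\theta)\,\eta.
$$

Put $Y^2=\|D_-\theta\|^2+2\|\Phi\theta\|^2$. Since $|\eta|\le1/2$,

$$
\operatorname{Re}\int\bar\theta L\theta\ge(1-1/\sqrt2)\,Y^2. \tag{24}
$$

By Eqs. (2), (11) and (18), there is an absolute $\varepsilon_0\in(0,\pi/2)$ such that, for $\varepsilon\le\varepsilon_0$,

$$
Y^2\ge\|D\theta\|^2+\|\theta\|^2-2\|\chi\|_4^2\|\theta\|_4^2\ge\tfrac12\left(\|D\theta\|^2+\|\theta\|^2\right). \tag{25}
$$

By the Lax–Milgram lemma, $L:X\to L^2$ is then invertible. The implicit function theorem and Step 3 show that $\eta(t)$ is $C^1$ with values in $X$.

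Now set $\theta=\dot\eta+i\psi\in H^1$ and $S=-2i\phi\bar\psi\eta$. Differentiating the two relations in (7) and using Eq. (23), we find

$$
\dot\Phi=D_-\theta+S,\qquad L\theta=D_+S-4\operatorname{Re}(\bar\Phi S)\,\eta-2i\bar\chi\Phi\psi, \tag{26}
$$

the second in the weak sense. Every source term is at least quadratic in the small fields. If $|\phi|\le\Lambda$, with $\Lambda\ge1$, then (13) gives $\|S\|\le C\Lambda\varepsilon$. Pairing the second equation with $\theta$ and using (18), (24) and (25), we obtain

$$
Y^2\le C\left(\|S\|\,Y+\|\chi\|_4\|\psi\|\|\theta\|_4\right)\le C\Lambda\varepsilon\,Y.
$$

Hence $\|\dot\Phi\|\le C\Lambda\varepsilon$. Since $\|\phi-\Phi\|\le\sqrt\varepsilon$ at each time, we arrive at the following statement.

**Theorem 3.** *Along a regular solution with $\varepsilon<\pi/2$, the corrected field has exactly $N$ vortices, counted with multiplicity, and no antivortices. Their positions depend continuously on time. If moreover $\varepsilon\le\varepsilon_0$ and $|\phi|\le\Lambda$ throughout, then in the gauge of Eq. (23)*

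$$
\|\Phi(t)-\Phi(0)\|\le C\Lambda\varepsilon|t|,\qquad \|\phi(t)-\phi(0)\|\le2\sqrt\varepsilon+C\Lambda\varepsilon|t|. \tag{27}
$$

The vortex pattern therefore changes little over times short compared with $1/(\Lambda\varepsilon)$, whatever the number and the spacing of the vortices.

## IV. CONCLUSION

In Sec. II we extended the self-dual equation with topological term to the exact equation (14), which holds up to an explicit energy above the Bogomol'nyi bound. It led to the stability bound (22), with one constant for all vortex numbers and all energies. We also showed that the corresponding statement is false in the abelian Higgs model. In Sec. III we showed that, below the same explicit energy, the vortices of the corrected field are neither generated nor annihilated. For small excess energy we bounded the rate of change of that field uniformly in $N$.

The results concern smooth, bounded classical fields at the self-dual coupling, and the numbers $\pi/2$ and $4$ are not claimed to be optimal. Sec. III estimates regular solutions and does not prove their existence. Finally, the exclusion of pair creation applies to the zeros of $\Phi$. It does not rule out additional pairs of zeros of the uncorrected field $\phi$.
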